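# A Short Proof That Symmetries-Respecting Equilibria of Team Games Are CLS-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Tewolde, Zhang, Oesterheld, Sandholm, and Conitzer showed that it is CLS-complete to find a Nash equilibrium of a team game that respects given symmetries. Their hardness proof, like the two-player proof of Ghosh and Hollender, imports a long chain of hardness results for continuous optimization. We give a short proof that imports none of them. It starts from the combinatorial problem End-of-Potential-Line and works for every fixed number of players, from two on. The main observation is that the standard ReLU circuit for squaring has an accurate derivative whichever slopes are chosen at its kinks. This lets a quadratic program simulate a smooth circuit together with its gradient.

## 1 Introduction

### 1.1 Motivation

A team game has an obvious Nash equilibrium: the action profile with the highest payoff. But teammates who run the same program may be unable to play it, because it may give different actions to players in identical positions. They need an equilibrium that respects the symmetries of the game.

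Tewolde et al. (2025, Section 5.1) proved that finding one is CLS-complete, already for totally symmetric games of five players. This theorem is our subject. We do not revisit their results on detecting symmetries or on general-sum games.

Two routes to hardness are known. Both begin with the two-dimensional Karush–Kuhn–Tucker (KKT) construction of Fearnley et al. (2023), whose analysis is computer-assisted.

- The five-player route continues through degree-five polynomials (Babichenko and Rubinstein 2021) and imperfect-recall games (Tewolde et al. 2023; Lambert, Marple, and Shoham 2019).
- The two-player route of Ghosh and Hollender (2024) continues through the hardness of quadratic programs over a box (Fearnley et al. 2025).

In both routes, nearly all of the work lies in the imported theorems. We replace the whole chain by four elementary lemmas.

### 1.2 Structure and a First Overview

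Section 2 gives the definitions and the two facts that we cite. Section 3 states the lemmas in Table 1 and derives the theorem. Appendix A credits the ideas we borrow, and Appendix B contains the full proofs.

| Lemma | From | To | Tool |
|---|---|---|---|
| 1 | Team game | Optimization over a polytope | Averaging |
| 2 | End-of-Potential-Line | Smooth circuit | One explicit ridge function |
| 3 | Smooth circuit | ReLU circuit | A telescoping sum |
| 4 | ReLU circuit | Quadratic program | A difference quotient |
| 5 | Quadratic program | Team game | One penalty term |

*Table 1: Lemma 1 gives membership. Lemmas 2–5 give hardness.*

### 1.3 Why Does the Proof Get Shorter?

**More dimensions.** We do not need to draw lines in the plane. With $2n+1$ coordinates, lines never cross and each vertex can be read off by rounding. One formula replaces crossing gadgets and interpolation.

**Harmless kinks.** A quadratic program can simulate a ReLU circuit, but it may assign any slope in $[0,1]$ to a gate near its kink. Fearnley et al. (2025) overcome this with their elaborate "mesa" construction. We instead use ReLU gates only to build squares. Since $x^2=|x|^2$, the slope chosen for $|x|$ is multiplied by $2|x|$, which vanishes at the kink.

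**No multipliers.** We measure stationarity by the best first-order gain. For games, this is exactly the sum of the players' deviation incentives, so no multiplier calculations or well-supported equilibria are needed.

## 2 Preliminaries on Equilibria That Respect Symmetries

### 2.1 Games and Stationary Points

A *team game* has players $1,\dots,N$, disjoint finite action sets $A^i$, and one payoff function $u$, given as a table of rationals. We extend $u$ multilinearly to the set $S$ of mixed strategy profiles. A profile is an *$\varepsilon$-Nash equilibrium* if no player gains more than $\varepsilon$ by deviating.

A *symmetry* is a permutation of $\bigsqcup_i A^i$ that maps action sets onto action sets and preserves $u$. A profile *respects* a set $\Sigma$ of symmetries if each of them fixes it. Equivalently, the profile is constant on each orbit of the generated group $\langle\Sigma\rangle$. A game is *totally symmetric* if all players have the same actions and every permutation of the players is a symmetry.

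**Definition 1.** SYM-NASH-TEAM takes a team game, a precision $\varepsilon>0$ in binary, and a partition of the actions that is promised to be the orbit partition of some set of symmetries. It asks for an $\varepsilon$-Nash equilibrium that respects those symmetries.

**Definition 2.** Let $f$ be differentiable and $X$ a polytope. The *gain* of a displacement $e$ at $x\in X$ is $\nabla f(x)\cdot e$. The point $x$ is *$\gamma$-stationary* if
$$\max_{x'\in X}\ \nabla f(x)\cdot(x'-x)\le\gamma,$$
and *stationary* if this holds with $\gamma=0$.

Affine changes of coordinates preserve this notion, so we may rescale any box to a unit cube. We write $y_+=\max(y,0)$, use $|\cdot|$ for the Euclidean norm, and write $a=b\pm c$ for $|a-b|\le c$.

### 2.2 Computational Considerations

**Definition 3.** An instance of END-OF-POTENTIAL-LINE is a directed graph on $\{0,1\}^n$ with in- and out-degrees at most one. Boolean circuits compute each vertex's successor and predecessor, if they exist, and its *level* in $\{0,\dots,L\}$. Every edge raises the level by exactly one. The vertex $0^n$ has level $0$ and has a successor. The task is to find an *end*, that is, a vertex other than $0^n$ with exactly one neighbor.

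This is the grid formulation of Göös et al. (2024, Section 2), with columns as levels.

**Fact 1** (Göös et al. 2024, Theorem 1, with Daskalakis and Papadimitriou 2011 and Hubáček and Yogev 2020). *END-OF-POTENTIAL-LINE is complete for* $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$.

**Fact 2** (the containment half of Fearnley et al. 2023, applied to polynomials). *Let $f$ be a polynomial listed as a sum of monomials with unary exponents. Let $X=\{x:Ex\le b\}$ be nonempty and bounded, and let $\delta>0$ be given in binary. The following task is in* $\mathrm{PPAD}\cap\mathrm{PLS}$: *find $x\in X$ for which some $\mu\ge0$ satisfies $\mu^\top(Ex-b)=0$ and $|\nabla f(x)-E^\top\mu|\le\delta$.*

Such a point is $\delta\operatorname{diam}(X)$-stationary, because $\mu^\top E(x'-x)=\mu^\top(Ex'-b)\le0$ for all $x'\in X$. We use Fact 2 only for membership.

### 2.3 Circuits

A *circuit* with activation $g$ has an input $\xi\in\mathbb R^d$, gates $z_k=g(\ell_k)$ for $k=1,\dots,m$, and output $\ell_{m+1}$. Each $\ell_k$ is a rational affine function of $\xi,z_1,\dots,z_{k-1}$. The circuit is *smooth* if $g(y)=r(y):=(y_+)^2$, and it is a *ReLU circuit* if $g(y)=y_+$. Smooth circuits can multiply, since
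$$y^2=r(y)+r(-y),\qquad 4xy=(x+y)^2-(x-y)^2 .$$

Given *slopes* $\theta\in\mathbb R^m$, replace each gate by $z_k=\theta_k\ell_k$. The output becomes affine in $\xi$, and we denote its gradient by $G(\theta)$. If a smooth circuit computes $F$, the chain rule gives $\nabla F(\xi)=G(\theta)$ for $\theta_k=r'(\ell_k)$.

**Definition 4.** A *$\delta$-run* of a ReLU circuit at $\xi$ consists of values $z_k$ and slopes $\theta_k\in[0,1]$ such that, with each $\ell_k$ evaluated on these values,
$$z_k=(\ell_k)_+\pm\delta\qquad\text{and}\qquad\theta_k\ell_k=(\ell_k)_+\pm\delta .$$

In particular, any slope in $[0,1]$ is allowed when $|\ell_k|\le\delta$.

## 3 The Complexity of Symmetries-Respecting Equilibria

**Theorem 1.** *SYM-NASH-TEAM is CLS-complete. For every fixed $N\ge2$, hardness holds for totally symmetric $N$-player team games whose player symmetries are listed explicitly.*

The case $N=5$ is the theorem of Tewolde et al. (2025). Hardness for $N=2$ is due to Ghosh and Hollender (2024).

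### 3.1 Membership

Let $D\subseteq S$ be the polytope of profiles that are constant on the given orbits.

**Lemma 1.** *Every $\varepsilon$-stationary point of $u$ over $D$ is an $\varepsilon$-Nash equilibrium.*

*Proof Idea.* Averaging a deviation over the symmetry group moves it into $D$ without changing its gain.

### 3.2 Hardness

All constructions below run in polynomial time.

**Lemma 2.** *From an END-OF-POTENTIAL-LINE instance we can construct $\gamma>0$ and a smooth circuit for a function $F$ such that every $\gamma$-stationary point of $F$ over $[0,1]^d$ yields an end. On $[0,1]^d$, all gate inputs lie in $[-\frac12,\frac12]$.*

*Proof Idea.* Use the level as a time coordinate and raise a ridge along each line. On the crest it pays to move forward in time, away from the ridges it pays to move backward, and on the flanks it pays to move toward the crest.

**Lemma 3.** *Given $\gamma>0$ and a smooth circuit for $F$ whose gate inputs lie in $[-\frac12,\frac12]$ on $[0,1]^d$, we can construct a ReLU circuit and $\delta\in(0,1]$ such that every $\delta$-run at any $\xi\in[0,1]^d$ satisfies $\|G(\theta)-\nabla F(\xi)\|_1\le\gamma$.*

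*Proof Idea.* Compute squares by repeatedly folding an interval in half. The value and the derivative both telescope.

**Lemma 4.** *Given a ReLU circuit and $\delta\in(0,1]$, we can construct a quadratic polynomial on a box whose every stationary point contains some $\xi\in[0,1]^d$ with the following property. There is a $\delta$-run at $\xi$ such that $G(\theta)\cdot(\xi'-\xi)\le0$ for all $\xi'\in[0,1]^d$.*

*Proof Idea.* Penalize gate errors with rapidly decreasing weights. The stationarity conditions then carry out backpropagation.

**Lemma 5.** *For fixed $N\ge2$, finding a stationary point of a quadratic polynomial on a box reduces to SYM-NASH-TEAM on totally symmetric $N$-player games with explicitly listed player symmetries.*

*Proof Idea.* Give each variable two actions and penalize unequal total probabilities across variables.

*Proof of Theorem 1.* The polytope $D$ has an explicit description and diameter at most $\sqrt{2N}\le N$. Membership follows from Lemma 1, Fact 1, and Fact 2 with $\delta=\varepsilon/N$.

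For hardness, apply Lemmas 2–5 in order to an END-OF-POTENTIAL-LINE instance. A solution of the resulting game gives a stationary point of the quadratic polynomial. By Lemmas 3 and 4, its component $\xi$ satisfies
$$\nabla F(\xi)\cdot(\xi'-\xi)\le G(\theta)\cdot(\xi'-\xi)+\gamma\le\gamma\qquad\text{for all }\xi'\in[0,1]^d .$$
Lemma 2 turns $\xi$ into an end, and Fact 1 completes the proof. ∎

## 4 Conclusion

The hardness of symmetries-respecting team equilibria follows directly from the combinatorial description of CLS. Along the way, Lemmas 2–4 reprove the CLS-hardness of box-constrained quadratic KKT points (Fearnley et al. 2025). Our penalty weights are exponentially small, and it would be interesting to know whether an equally short argument works with polynomially bounded coefficients.

## A Other Related Work

The closest earlier work is Fearnley et al. (2025). The penalty in Lemma 4 is a one-sided version of theirs, and the link between such penalties and backpropagation is their idea. Decreasing weights go back to Krentel (1990).

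The folding circuit in Lemma 3 is a rescaling of Yarotsky's (2017). Gühring, Kutyniok, and Petersen (2020) showed that it also approximates the derivative. We add that this remains true for arbitrary slopes near the kinks, which is what lets it replace the mesa construction.

Embedding a path in a continuous instance goes back to Hirsch, Papadimitriou, and Vavasis (1989). For optimization, it was used by Vavasis (1993), Hubáček and Yogev (2020), and Fearnley et al. (2023). Storing two consecutive vertices and updating one at a time follows Rubinstein (2016).

Lemma 1 is an instance of symmetric criticality (Palais 1979); see Emmons et al. (2022) for player symmetries. Lemma 5 uses the correspondence of McLennan and Tourky (2010) and a penalty like that of Ghosh and Hollender (2024), with a shorter analysis. Its rounding step is standard (Etessami and Yannakakis 2010; Fearnley et al. 2025).

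Two recent papers strengthen the hardness of quadratic programs. Anagnostides, Panageas, and Yan (2026) treat bilinear objectives, taking the theorem of Fearnley et al. (2025) as their starting point. Deligkas, Fasoulakis, and Ioannidis (2026) treat unary coefficients. We were unable to consult their proof, so we cannot rule out overlap in technique.

## B On Section 3

### B.1 Proof of Lemma 1

Let $s\in D$ be $\varepsilon$-stationary over $D$, and let $s'\in S$. Each $\phi\in\langle\Sigma\rangle$ permutes the coordinates, preserves $u$, and fixes $s$. It therefore fixes $\nabla u(s)$, so $\nabla u(s)\cdot\phi(s')=\nabla u(s)\cdot s'$. The average $\bar s$ of the profiles $\phi(s')$ lies in $D$, and hence
$$\nabla u(s)\cdot(s'-s)=\nabla u(s)\cdot(\bar s-s)\le\varepsilon .$$
If $s'$ is a unilateral deviation from $s$, the left side equals $u(s')-u(s)$ by multilinearity. ∎

### B.2 Proof of Lemma 2

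**A step and a bump.** Let
$$h(y)=2r(y)-4r(y-\tfrac12)+2r(y-1),\qquad b(y)=r(1-16y^2),\qquad B(q)=\prod_{i=1}^{2n}b(q_i).$$
These functions are continuously differentiable with values in $[0,1]$. The step $h$ equals $0$ for $y\le0$, equals $1$ for $y\ge1$, and has $0\le h'\le2$. The bump $B(q)$ is positive exactly when $\|q\|_\infty<\frac14$. Moreover,
$$B(q)\ge1-32|q|^2,\qquad -q\cdot\nabla B(q)\ge2B(q)\big(1-B(q)\big).\tag{1}$$
Both inequalities are immediate where $B=0$. Elsewhere, put $e_i=16q_i^2<1$. Then $B=\prod_i(1-e_i)^2\ge1-2\sum_ie_i$, and $-q\cdot\nabla B=4B\sum_i\frac{e_i}{1-e_i}\ge2B(1-B)$.

**The function.** Call a vertex *live* if it has a neighbor. If a predecessor or successor is missing, let $\operatorname{pred}(v)$ or $\operatorname{succ}(v)$ denote $v$ itself. For a live vertex $v$ of level $k$, define
$$\chi_v(t)=h(t-3k)-h(t-3k-3),$$
$$m_v(t)=\operatorname{pred}(v)+h(t-3k-2)\big(\operatorname{succ}(v)-\operatorname{pred}(v)\big).$$
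Let $c_v(t)=(v,m_v(t))$ if $k$ is even, and $c_v(t)=(m_v(t),v)$ if $k$ is odd. The weight $\chi_v$ is positive exactly on $(3k,3k+4)$ and equals $1$ on $[3k+1,3k+3]$. If $v$ has a successor $w$, then
$$c_v=c_w\quad\text{and}\quad\chi_v+\chi_w=1\qquad\text{on }[3k+3,3k+4].\tag{2}$$

For $p=(x,y)\in\mathbb R^n\times\mathbb R^n$, set
$$\rho_v(t,p)=\chi_v(t)\,B\big(p-c_v(t)\big),\qquad\rho=\sum_{v\text{ live}}\rho_v,\qquad F=t(2\rho-1)-\kappa|p|^2 .$$
We take $\kappa=\frac1{40n}$, $\gamma=\frac\kappa{64}$, and the box $X=[1,3L+5]\times[-1,2]^{2n}$.

**Stationary points yield ends.** Let $(t,x,y)$ be $\gamma$-stationary over $X$. Round $x$ and $y$ to nearest vertices, and suppose for a contradiction that neither is an end.

Call $v$ *active* if $\rho_v(t,p)>0$. An active vertex of even level is the rounding of $x$, and one of odd level is the rounding of $y$. Thus at most one vertex of each parity is active, and no end is active. An inactive term $\rho_v$ is at its global minimum, so its value and gradient both vanish.

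*Case 1: $t<2$.* Only vertices of level $0$ can be active, and every live one other than $0^n$ is an end. So $\rho$ has the same value and gradient as $\rho_{0^n}$, which equals $B(p)$ for times in $[1,2]$. By (1), moving $p$ to $0$ gains at least $2\kappa|p|^2$. Hence $|p|^2\le\frac1{128}$ and $B(p)\ge\frac34$. Increasing $t$ by one then gains $2B(p)-1\ge\frac12>\gamma$.

*Case 2: $t\ge2$ and no vertex is active.* Decreasing $t$ by one gains $1>\gamma$.

*Case 3: $t\ge2$ and a vertex $v$ of level $k$ is active.* Since $v$ is not an end, it has both neighbors or equals $0^n$. Any other active vertex has level $k\pm1$. If its level is $k+1$, then $t>3k+3$ and $m_v(t)=\operatorname{succ}(v)$, so rounding identifies it as $\operatorname{succ}(v)$. If its level is $k-1$, then $t<3k+1$, and it is $\operatorname{pred}(v)$ for the same reason.

By (2), the terms of $v$ and its neighbors sum to $B(p-c_v(t))$ for all times in $(3k,3k+4)$, or in $(1,4)$ if $v=0^n$. So $\rho$ has the same value and gradient as this function. Put $q=p-c_v(t)$ and $\beta=B(q)$, and consider the displacements
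$$\pm\tfrac14\big(1,c_v'(t)\big)\qquad\text{and}\qquad(0,-q).$$
They stay in $X$ and change each coordinate of $p$ by at most $\frac12$. The term $-\kappa|p|^2$ therefore contributes at most $4n\kappa=\frac1{10}$ in absolute value to each gain.

Along the first two displacements, $\rho$ has derivative zero, so $t(2\rho-1)$ gains $\pm\frac14(2\beta-1)$. Along the third, it gains at least $4\beta(1-\beta)$ by (1). Since $\gamma+\frac1{10}<\frac15$, we get $|2\beta-1|<\frac45$ and $4\beta(1-\beta)<\frac15$. This contradicts the identity $(2\beta-1)^2+4\beta(1-\beta)=1$.

**The circuit.** Compute $\tilde x_i=h(2x_i-\frac12)$. Evaluate the instance's Boolean circuits on $\tilde x$, using $1-a$ for negation and $aa'$ for conjunction, so that all wires stay in $[0,1]$. This gives a level $k$, a predecessor $P$, a successor $P'$, and a flag $e$ for "live and of even level." The even-level part of $\rho$ equals
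$$e\,\big(h(t-3k)-h(t-3k-3)\big)\prod_{i=1}^n\big(b(x_i)+b(x_i-1)\big)\;b\big(y_i-P_i-h(t-3k-2)(P_i'-P_i)\big).$$
Indeed, if $\|x-v\|_\infty<\frac14$ for a vertex $v$, then $\tilde x=v$ and the two expressions agree. Otherwise both vanish. The odd-level part is analogous, so $F$ has a smooth circuit of polynomial size.

All factors and partial products above lie in $[0,1]$. We can therefore compute a bound $C$ of polynomial bit length on the absolute values of all gate inputs over $X$. Finally, rescale $X$ to $[0,1]^{2n+1}$ and rescale each gate using $r(y)=(2C)^2\,r(y/(2C))$. ∎

### B.3 Proof of Lemma 3

**One gate.** Fix $K\ge1$ and put $\delta=2^{-K}$. Replace each gate $r(y)$ by the following block of $K+1$ ReLU gates with output $Y$:
$$y_0=y_+,\qquad x_j=y_j-2^{-j-1},\qquad y_{j+1}=2(x_j)_+-x_j=|x_j|\qquad(0\le j<K),$$
$$Y=\sum_{j<K}\big(2^{-j}y_j-4^{-j-1}\big).$$
Suppose $|y|\le1$. Under exact evaluation, $y_j\in[0,2^{-j}]$ and the $j$-th summand is $y_j^2-y_{j+1}^2$. Thus $Y=r(y)-y_K^2$. In a $\delta$-run, each $y_j$ is within $(2j+1)\delta$ of its exact value. Since $\sum_j(2j+1)2^{-j}\le6$, this gives
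$$Y=r(y)\pm7\delta,\qquad|y_K|\le(2K+2)\delta .$$

Let $y_j'$ and $Y'$ be the derivatives with respect to $y$ obtained from the slopes $\theta_0,\dots,\theta_K$ of the run. Then $y_0'=\theta_0$ and $y_{j+1}'=\sigma_jy_j'$, where $\sigma_j=2\theta_{j+1}-1\in[-1,1]$. In particular, $|y_j'|\le1$.

Definition 4 gives $\sigma_jx_j=|x_j|\pm2\delta$, or equivalently $\sigma_j|x_j|=x_j\pm2\delta$. It also gives $y_{j+1}=|x_j|\pm2\delta$. Hence $\sigma_jy_{j+1}=x_j\pm4\delta$. Multiplying by $2y_j'$ and rearranging, we get
$$2^{-j}y_j'=2y_jy_j'-2y_{j+1}y_{j+1}'\pm8\delta .$$
Now sum over $j<K$ and use $y_0y_0'=y_+\pm2\delta$:
$$Y'=2y_0y_0'-2y_Ky_K'\pm8K\delta=r'(y)\pm(12K+8)\delta .$$
So in every $\delta$-run, both the value and the slope of the block are correct up to $\alpha:=20K2^{-K}$.

**The whole circuit.** Let $\Lambda\ge2$ bound the sum of the absolute values of all coefficients of the smooth circuit, including constants. Choose $K$, of polynomial size, so that $(3\Lambda)^{2m+1}\alpha\le\min(\gamma,\frac12)$.

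We claim that the value and slope of block $k$ differ from those of the original gate $k$ by at most $(3\Lambda)^k\alpha$. By induction, the block's input is off by at most $\Lambda(3\Lambda)^{k-1}\alpha\le\frac12$, so it lies in $[-1,1]$. Both $r$ and $r'$ are $2$-Lipschitz there. The errors are thus at most $\alpha+2\Lambda(3\Lambda)^{k-1}\alpha\le(3\Lambda)^k\alpha$, as claimed.

The vector $G(\theta)$ is obtained by applying the chain rule to the original circuit with the block slopes in place of the true slopes. The true slopes lie in $[0,1]$, and the block slopes are within $\eta=(3\Lambda)^m\alpha\le1$ of them. The true gradient of $\ell_k$ with respect to $\xi$ has $1$-norm at most $\Lambda^k$. Its error $E_k$ in the $1$-norm therefore satisfies $E_1=0$ and
$$E_k\le\Lambda\max_{j<k}\big(2E_j+\eta\Lambda^j\big).$$
By induction, $E_k\le(3\Lambda)^k\eta$. In particular, $E_{m+1}\le\gamma$. ∎

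### B.4 Proof of Lemma 4

**The polynomial.** Let $\Lambda\ge2$ bound the sum of the absolute values of all coefficients of the ReLU circuit, including constants. Put $R=(2\Lambda)^m$ and $\omega=\delta/(2\Lambda^2R)$. On the box $\xi\in[0,1]^d$, $z,\bar z\in[0,R]^m$, define
$$Q=\omega^{m+1}\ell_{m+1}-\sum_{k=1}^m\omega^k\Big(\tfrac12(\ell_k-z_k+\bar z_k)^2+z_k\bar z_k\Big).$$
Let $c_{jk}$ be the coefficient of $z_k$ in $\ell_j$, and set
$$\mu_{m+1}=\omega^{m+1},\qquad\mu_k=\omega^k(z_k-\bar z_k-\ell_k),\qquad\pi_k=\omega^{-k}\sum_{j>k}c_{jk}\mu_j .$$
Throughout the box, $|\mu_j|\le2\Lambda R\,\omega^j$, and hence $|\pi_k|\le2\Lambda^2R\,\omega=\delta$. Differentiating gives
$$\frac{\partial Q}{\partial z_k}=\omega^k(\ell_k+\pi_k-z_k),\qquad\frac{\partial Q}{\partial\bar z_k}=\omega^k(-\ell_k-\bar z_k),\qquad\nabla_\xi Q=\sum_j\mu_j\nabla_\xi\ell_j,$$
where $\nabla_\xi\ell_j$ is the vector of coefficients of $\xi$ in $\ell_j$.

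**Values.** At a stationary point, $z_k$ and $\bar z_k$ are the projections of $\ell_k+\pi_k$ and $-\ell_k$ onto $[0,R]$. By induction, $z_k\le|\ell_k|+1\le(2\Lambda)^k\le R$, so the upper bound truncates nothing. Thus
$$z_k=(\ell_k+\pi_k)_+,\qquad\bar z_k=(-\ell_k)_+ .$$

**Slopes.** Define the difference quotient
$$\theta_k=\frac{(\ell_k+\pi_k)_+-(\ell_k)_+}{\pi_k}\in[0,1].$$
If $\pi_k=0$, take $\theta_k=1$ when $\ell_k>0$ and $\theta_k=0$ otherwise. If $|\ell_k|>\delta$, then $\theta_k\ell_k=(\ell_k)_+$. Otherwise, both numbers lie between $0$ and $\ell_k$, so they differ by at most $\delta$. Hence $(z,\theta)$ is a $\delta$-run. Moreover,
$$\mu_k=\omega^k\big((\ell_k+\pi_k)_+-(\ell_k)_+\big)=\theta_k\sum_{j>k}c_{jk}\mu_j .$$
This is the backward chain rule for the circuit with gates $z_k=\theta_k\ell_k$, started from $\mu_{m+1}=\omega^{m+1}$. Therefore $\nabla_\xi Q=\omega^{m+1}G(\theta)$, and stationarity in $\xi$ gives the claim. ∎

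### B.5 Proof of Lemma 5

Let $Q$ be a quadratic polynomial on $[0,1]^M$, and let $\varepsilon>0$ be a precision to be fixed below. The function
$$\Phi(z)=\max_{z'\in[0,1]^M}\nabla Q(z)\cdot(z'-z)$$
is $C$-Lipschitz on $[0,M]^M$, for a constant $C>0$ that we can compute from the coefficients of $Q$.

**The game.** Each player has the actions $(i,0)$ and $(i,1)$ for $i=1,\dots,M$. For a mixed strategy $s$, put
$$z_i=M\,s(i,1),\qquad w_i=M\big(s(i,0)+s(i,1)\big),\qquad U(s)=Q(z)-W|w-\mathbf 1|^2,$$
where $W=C^2/(8\varepsilon)$. Since the entries of $s$ sum to one, we can write $U(s)=s^\top Hs$ on the simplex, with $H$ symmetric.

Let the team payoff be $\sum_{i<j}H(a_i,a_j)$, and list all $N!$ player permutations as symmetries. This game is totally symmetric and has polynomial size for fixed $N$. If desired, rescale the payoffs into $[0,1]$ and rescale the precision with them.

**An approximate stationary point.** In a solution, all players use the same strategy $s$. A player who switches to $s'$ gains $\frac{N-1}2\nabla U(s)\cdot(s'-s)$, so $\nabla U(s)\cdot(s'-s)\le2\varepsilon$. Every $z'\in[0,1]^M$ arises from some $s'$ with $w'=\mathbf 1$. Maximizing over these $s'$ gives
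$$\Phi(z)+2W|w-\mathbf 1|^2\le2\varepsilon .$$
Put $\hat z_i=\min(z_i,1)$. Since $z\le w$, we have $|z-\hat z|\le|w-\mathbf 1|$. Hence
$$\Phi(\hat z)\le2\varepsilon+C|w-\mathbf 1|-2W|w-\mathbf 1|^2\le2\varepsilon+\frac{C^2}{8W}=3\varepsilon .$$

**Rounding.** Write $3\varepsilon=\tau_0^2$. For each $i$, both $(1-\hat z_i)\,\partial_iQ(\hat z)$ and $-\hat z_i\,\partial_iQ(\hat z)$ are at most $\tau_0^2$. So $(z,\tau)=(\hat z,\tau_0)$ satisfies at least one inequality in each of the pairs
$$\{\,1-z_i\le\tau,\ \ \partial_iQ(z)\le\tau\,\},\qquad\{\,z_i\le\tau,\ \ -\partial_iQ(z)\le\tau\,\}.$$
Keep one satisfied inequality from each pair, and minimize $\tau\ge0$ over $z\in[0,1]^M$ subject to them.

This is a linear program whose size is bounded by a polynomial in the size of $Q$, whichever inequalities we kept. By Cramer's rule, its optimum is either $0$ or larger than a positive threshold of polynomial bit length that we can compute from $Q$ alone. Choose $\tau_0$ to be this threshold, which fixes $\varepsilon$. The optimum is then $0$, so an optimal $z$ has $\partial_iQ(z)\le0$ whenever $z_i<1$ and $\partial_iQ(z)\ge0$ whenever $z_i>0$. Thus $z$ is stationary. ∎
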